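\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Public Advocacy: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent According to \citet{vaccari2026}, when biased senders can lie at a cost, public advocacy is the only minimal protocol that is both efficient and robust to collusion. This paper gives a short proof based on two nearby states and one monotone function. The claims about single-sender and sequential protocols are proved in full, and the latter are strengthened. The claim about simultaneous protocols is false as stated. I prove it in every case where it is true and refute it in all the others. It holds in general once sub-coalitions disregard gains below an arbitrarily small threshold.
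\end{abstract}

\section{Introduction}

An organization that relies on interested experts can lose in two ways. It may take the wrong decision, and its experts may spend resources on distorting the facts. \citet{vaccari2026} asks which simple consultation procedures avoid both losses when the experts can collude. His answer is that exactly one does: \emph{public advocacy}, in which senders with opposite biases speak openly, one after the other.\footnote{Result numbers and comments on proofs refer to the arXiv version, 2211.13605. I have not checked them against the journal text.}

The original proof excludes the other protocols in five separate cases. It uses state-dependent bounds on how far each sender would lie, and in one case it needs a least-cost coalitional deviation. This paper replaces the five cases with two arguments of a few lines each. Both use the same pair of states, which call for different decisions but are so close that lying between them costs almost nothing. If like-biased senders speak in turn, I switch their reports from one state to the other, one sender at a time. Some sender flips the decision, and he gains by doing so. If senders speak at once, I let each report the state that suits him. Whatever the receiver then does, one side has won almost for free. Neither argument constructs off-path beliefs or optimizes over deviations.

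For public advocacy I use Vaccari's equilibrium. Its verification reduces to the observation that the later advocate, once his cost of overturning a report is counted, ranks the two decisions as the receiver does. This gives both equilibrium and immunity to coalitions, for any number of senders and any speaking order.

One part of the original statement cannot be proved, because it is false. Most simultaneous protocols do have efficient equilibria that are coalition-proof in the exact sense: every profitable conspiracy is upset by a member who can make his lie slightly cheaper. I therefore state the general result with a tolerance $\varepsilon>0$ for such savings, which may be as small as one likes. For simultaneous protocols this is weaker than the original claim. The case $\varepsilon=0$ is then settled completely.

Section~\ref{sec:lit} credits earlier work and Section~\ref{sec:model} sets out the model. Section~\ref{sec:protocols} contains the proof, Section~\ref{sec:disc} comments on its scope, and Section~\ref{sec:conc} concludes. The Appendix treats $\varepsilon=0$.

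\section{Literature}\label{sec:lit}

The model, the result, and the equilibrium in Proposition~\ref{prop:eqm} are due to \citet{vaccari2026}, whose proof is the only earlier one I know. The model belongs to the literature on costly lying \citep{kos2007,kartik2009}. \citet{emons2009} obtain truthful sequential testimony from opposed parties with a continuum of decisions, and \citet{vaccari2023} studies two opposed senders who speak simultaneously.

The two devices used for uniqueness are familiar. A report profile that either side could have produced, each from a different state, appears in the cheap talk analysis of \citet{battaglini2002}. \citet{vaccari2026} uses such a profile for opposed senders. The point added here is that it handles every bias configuration, and that its low cost already bounds what any sub-coalition can gain. Changing one agent at a time until the outcome flips is the pivotal-voter argument of social choice \citep[e.g.,][]{geanakoplos2005}.

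The correction concerns best responses that are not attained. \citet{kahn1992} study the difficulties that infinite strategy sets create for coalition-proofness. Destroying unwanted equilibria by always leaving someone a better reply is the idea behind the integer games of implementation theory, criticized by \citet{jackson1992}. The tolerance $\varepsilon$ follows \citet{radner1980}. The Appendix also uses the standard rule of believing a report shared by all senders but one, as in \citet[Appendix~B.2]{sanesi2026}.

\section{The model}\label{sec:model}

The setting is that of \citet{vaccari2026}. Senders $1,\dots,N$, with $N\geq1$, observe a state $\theta\in\mathbb R$ drawn from a density with full support. Each sender $j$ makes one report $r_j\in\mathbb R$. A receiver $R$ sees the reports, but not the state, and chooses $a\in\{a^+,a^-\}$.

\emph{Payoffs.---} Player $i$ obtains $u_i(a,\theta)$ from the decision, and $\Delta u_i(\theta):=u_i(a^+,\theta)-u_i(a^-,\theta)$ is weakly increasing. The difference $\Delta u_R$ is negative for $\theta<0$, non-negative at zero, and positive for $\theta>0$. The receiver breaks ties in favor of $a^+$. If she knew the state she would thus choose
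\[
a^*(\theta):=\begin{cases}a^+&\text{if }\theta\geq0,\\ a^-&\text{if }\theta<0.\end{cases}
\]
Every sender belongs to one of the sets
\[
Z=\{j:\Delta u_j(\theta)>0\text{ for some }\theta<0\},\qquad
Y=\{j:\Delta u_j(\theta)<0\text{ for some }\theta>0\}.
\]
By monotonicity these sets are disjoint, and each sender's $\Delta u_j$ has constant sign and is bounded away from zero near $\theta=0$. Senders in $Z$ \emph{favor} $a^+$, and senders in $Y$ favor $a^-$. Two senders are like-biased if they favor the same action, and opposed otherwise.

\emph{Costly talk.---} Sender $j$'s total payoff is $u_j(a,\theta)-C_j(r_j,\theta)$. The cost $C_j$ is finite and continuous, and it vanishes at $r_j=\theta$. With either argument held fixed, it increases strictly and without bound in $|r_j-\theta|$.

\emph{Strategies and equilibrium.---} A sender's strategy specifies a report for each state and each list of earlier reports that he observes. The receiver's decision after a report profile $\mathbf r$ is $\beta(\mathbf r)$. In a perfect Bayesian equilibrium (PBE), each sender optimizes in every state and after every history, and $\beta$ is optimal given the receiver's beliefs. Beliefs follow Bayes' rule on the equilibrium path and are unrestricted elsewhere.

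\subsection{Definitions}

\emph{Protocols.---} A \emph{minimal protocol} specifies the senders' biases and whether they report simultaneously (in private) or sequentially (in public, in the order of their indexes). A single-sender protocol counts as sequential. \emph{Public advocacy} is any sequential protocol with at least two opposed senders.

\emph{Efficiency.---} A PBE is \emph{efficient} if, on the equilibrium path in every state $\theta$, all senders report $\theta$ and the receiver chooses $a^*(\theta)$. In particular, $\beta(\theta,\dots,\theta)=a^*(\theta)$.

\emph{Collusion.---} As in Vaccari's proofs, a coalition deviates in a given state while everyone else keeps his or her strategy. The deviation is \emph{profitable} if every member strictly gains. An equilibrium with no profitable deviation is \emph{strong} \citep{aumann1959}. For $\varepsilon\geq0$, a deviation is \emph{$\varepsilon$-self-enforcing} if no proper sub-coalition can deviate from it so that each of its members gains more than $\varepsilon$. An equilibrium is \emph{$\varepsilon$-coalition-proof} if no deviation is both profitable and $\varepsilon$-self-enforcing. The case $\varepsilon=0$ is Vaccari's formulation of coalition-proofness \citep{bernheim1987}. A strong equilibrium is $\varepsilon$-coalition-proof for every $\varepsilon\geq0$.

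\emph{Content players.---} A player is \emph{content} in state $\theta$ if he weakly prefers $a^*(\theta)$ to the other action. The receiver is always content, and so is every sender who favors $a^*(\theta)$. An efficient PBE involves no costs and gives content players their highest feasible payoff. Hence a profitable deviation from it must change the action and cannot include a content player.

\subsection{Discussion of the model}\label{sec:example}

The following example shows why the tolerance is needed. Two senders in $Y$ report simultaneously, and the receiver believes that the state is $\max\{r_1,r_2\}$. She therefore chooses $a^-$ exactly when both reports are negative. Truthful reporting is an efficient PBE: in negative states both senders are content, and in the other states neither can change the action alone.

In any profitable deviation, $\theta\geq0$ and both reports are negative. Sender~1 can then replace $r_1$ with $r_1/2$, which keeps the action and strictly lowers his cost. So no profitable deviation is $0$-self-enforcing, and this efficient PBE is $0$-coalition-proof. This contradicts Proposition~2 of \citet{vaccari2026}, according to which no simultaneous protocol has such an equilibrium.

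\section{Communication protocols}\label{sec:protocols}

\begin{theorem}\label{thm:main}
Every public advocacy protocol has an efficient and strong PBE. No other sequential protocol has an efficient PBE. For every $\varepsilon>0$, no simultaneous protocol has an efficient and $\varepsilon$-coalition-proof PBE.
\end{theorem}

I begin with the two negative statements. Fix $\varepsilon>0$. As $x\uparrow0$, the costs $C_j(0,x)$ and $C_j(x,0)$ vanish, while the senders' stakes stay bounded away from zero. Thus every $x<0$ close enough to zero satisfies
\begin{equation}\label{eq:cheap}
\begin{aligned}
C_j(0,x)&<\min\{\varepsilon,\ \Delta u_j(x)\}&&\text{for all }j\in Z,\\
C_j(x,0)&<\min\{\varepsilon,\ -\Delta u_j(0)\}&&\text{for all }j\in Y.
\end{aligned}
\end{equation}
Fix such an $x$. The next two proofs use only the states $x$ and $0$.

\begin{proposition}[Like-biased senders in sequence]\label{prop:like}
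If $N\geq1$ senders report sequentially and all favor the same action, there is no efficient PBE.
\end{proposition}
\begin{proof}
Suppose there is one. Let $(\theta,m)=(x,0)$ if the senders are in $Z$, and $(\theta,m)=(0,x)$ if they are in $Y$. Let $a_n$ be the action taken in state $\theta$ when the first $n$ senders report $m$ and the rest follow their strategies. Efficiency gives $a_0=a^*(\theta)\neq a^*(m)=a_N$, so $a_{n-1}=a^*(\theta)$ and $a_n=a^*(m)$ for some $n$. After $n-1$ reports of $m$, sender $n$ obtains $a^*(\theta)$ by following his strategy and $a^*(m)$ by reporting $m$. By \eqref{eq:cheap} he strictly prefers the latter, a contradiction.
\end{proof}

This contains Propositions~1 and~3 of \citet{vaccari2026}. It strengthens the second of them, since collusion plays no part in the failure.

\begin{proposition}[Simultaneous reports]\label{prop:sim}
Under simultaneous reporting, no efficient PBE is $\varepsilon$-coalition-proof for any $\varepsilon>0$.
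\end{proposition}
\begin{proof}
Let $\mathbf m$ be the profile in which all of $Z$ report $0$ and all of $Y$ report $x$. If $\beta(\mathbf m)=a^+$, let $Z$ deviate to $\mathbf m$ in state $x$. If $\beta(\mathbf m)=a^-$, let $Y$ deviate to $\mathbf m$ in state $0$. In both cases the other senders are truthful and the action is not the efficient one, so the coalition is nonempty. By \eqref{eq:cheap}, each member strictly gains, and he obtains his preferred action at a cost below $\varepsilon$. No further deviation can give him more than a refund of that cost.
\end{proof}

\subsection{Public advocacy}

Take a sequential protocol and two opposed senders $i<k$. Let $b$ be the action favored by $k$, and $b'$ the one favored by $i$. By the intermediate value theorem there is a report $t$ with
\[
C_k(t,0)=|\Delta u_k(0)|,
\]
where $t<0$ if $k\in Y$ and $t>0$ if $k\in Z$. This is Vaccari's \emph{reach} at zero. Let $V=(-\infty,t]$ in the first case and $V=[t,\infty)$ in the second, so that $a^*=b$ on $V$. Call a report $r_k\in V$ a \emph{veto}. The cheapest veto in state $\theta$ is the point $v(\theta)$ of $V$ nearest to $\theta$.

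\begin{proposition}[Public advocacy]\label{prop:eqm}
The following is an efficient PBE. Sender $k$ reports $v(\theta)$ if $a^*(\theta)=b$ and $a^*(r_i)=b'$, and reports $\theta$ otherwise. All other senders always report $\theta$. The receiver believes that the state is $r_k$ if $r_k\in V$ and that it is $r_i$ otherwise, and she acts on this belief.
\end{proposition}
\begin{proof}
Sender $k$'s net gain from overturning $b'$ with the cheapest veto is
\[
g(\theta):=u_k(b,\theta)-u_k(b',\theta)-C_k(v(\theta),\theta).
\]
The choice of $t$ gives $g(0)=0$. As $\theta$ moves in the direction of $k$'s bias (down for $Y$, up for $Z$), the payoff difference weakly rises, while the cost falls until $\theta$ enters $V$ and is zero afterwards. Therefore
\begin{equation}\label{eq:sign}
g(\theta)\geq0\ \text{ if }a^*(\theta)=b,\qquad g(\theta)\leq0\ \text{ if }a^*(\theta)=b'.
\end{equation}

If $a^*(r_i)=b$, sender $k$ cannot affect the action, so the truth is optimal. If $a^*(r_i)=b'$, his best veto pays $u_k(b',\theta)+g(\theta)$. Reports outside $V$ pay at most $u_k(b',\theta)$, and the truth attains this bound when $a^*(\theta)=b'$. By \eqref{eq:sign}, his strategy is optimal.

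That strategy secures $b$ whenever $a^*(\theta)=b$, so in those states sender $i$ cannot affect the action. In the remaining states the truth gives him his preferred action for free. Everyone ignores the other senders, so the truth is optimal for them too. On the path all reports equal $\theta$, the belief is correct, and the action is $a^*(\theta)$.
\end{proof}

For $N=2$, $i\in Z$ and $k\in Y$, we have $v(\theta)=\min\{t,\theta\}$, and these are exactly the strategies in Proposition~4 of \citet{vaccari2026}. Inequality \eqref{eq:sign} also yields his Corollary~1, now for every $N$ and every speaking order.

\begin{corollary}\label{cor:strong}
This equilibrium is strong.
\end{corollary}
\begin{proof}
A profitable coalition must change the action and cannot include a content player. If $a^*(\theta)=b$, sender $k$ is content, and his strategy secures $b$. If $a^*(\theta)=b'$, sender $i$ is content and reports $\theta$. The action then changes only if $k$ joins the coalition and vetoes, which gains him at most $g(\theta)\leq0$.
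\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:disc}

The example in Section~\ref{sec:example} and those in the Appendix escape the original argument for simultaneous protocols for two reasons. With like-biased senders, that argument examines only one specification of off-path beliefs. With opposed senders and $N>2$, it takes for granted that a least-cost persuasive deviation exists.

If such existence is assumed, the exact conclusion follows at once from Proposition~\ref{prop:sim}, for all biases. Take the coalition and the state in its proof, and consider the coalition's deviations that induce $\beta(\mathbf m)$ and cost no member more than $\mathbf m$ does. All of them are profitable. One whose cost vector is Pareto minimal is $0$-self-enforcing, because a sub-coalition could gain only by keeping the action and lowering its members' costs.

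The tolerance can be read as a small cost of reopening an agreement. It could be charged to the original conspiracy as well. The gains in the proof of Proposition~\ref{prop:sim} stay bounded away from zero as $x\uparrow0$, so they exceed $\varepsilon$ when $\varepsilon$ is small.

Finally, Corollary~\ref{cor:strong} remains true if coalitions form before the state is drawn and compare expected payoffs. The function $\Delta u_i/|\Delta u_i(0)|+\Delta u_k/|\Delta u_k(0)|$ is weakly increasing and vanishes at zero. The efficient outcome thus maximizes the same positively weighted sum of the two advocates' payoffs in every state, and they cannot both gain in expectation. The receiver cannot gain at all, and the other senders are ignored. So an advocate who deviates without the other faces just his individual problem, and a coalition with neither advocate cannot change the action.

\section{Concluding remarks}\label{sec:conc}

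Near the receiver's threshold, lies are cheap and the senders' stakes are not small. This alone defeats like-biased sequential consultation, and it exposes simultaneous consultation to conspiracies that no member can improve on by more than a negligible amount. Public advocacy escapes because the later advocate can answer a small lie with a large one, at a price he is willing to pay in the states where the receiver would want him to.

\appendix
\section{Appendix}

\subsection{Exact coalition-proofness}

The first two statements of Theorem~\ref{thm:main} do not involve $\varepsilon$. The next result determines when the third survives at $\varepsilon=0$. It is not used in the proof of the theorem.

\begin{proposition}[Zero tolerance]\label{prop:exact}
A simultaneous protocol with $N\geq2$ has no efficient and $0$-coalition-proof PBE if and only if $N=2$ and $Z\neq\emptyset$.
\end{proposition}
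\begin{proof}
Let $N=2$. If both senders are in $Y$, Section~\ref{sec:example} gives such an equilibrium. If they are opposed, the profitable coalition in the proof of Proposition~\ref{prop:sim} is a single sender, so no efficient PBE exists.

If both are in $Z$, take an efficient PBE and choose $x$ so that \eqref{eq:cheap}, say with $\varepsilon=1$, holds at every point of $[2x,0)$. The deviation to $(0,0)$ in state $x$ is profitable. Suppose that one sender, say sender~1, could improve on it by reporting $z$. Then $\beta(z,0)=a^+$ and $C_1(z,x)<C_1(0,x)$, so $z\in[2x,0)$. But then in state $z$ sender~2 would gain by reporting $0$ on his own, a contradiction. The deviation is therefore $0$-self-enforcing.

Now let $N\geq3$. Some action $d$ is favored by at least two senders. If $N-1$ or more reports share a value, which is then unique, let the receiver believe that value. Otherwise let her believe a fixed state in which she chooses $d$. A single lie does not change her belief, so truthful reporting is an efficient PBE.

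Consider a profitable deviation in state $\theta$. It changes the action, so at least two members lie. If $a^*(\theta)=d$, the senders who favor $d$ are content and report $\theta$. No other value can then collect $N-1$ reports, and the action remains $d$, a contradiction. Hence $a^*(\theta)\neq d$, and the deviation induces $d$.

Let one liar switch to a report that is closer to $\theta$ and differs from all the other reports. If those $N-1$ reports agree, they determine the action both before and after the switch. If they do not, no value has $N-1$ reports after the switch. Either way the action is still $d$, and the liar's cost is strictly lower. So no profitable deviation is $0$-self-enforcing.
\end{proof}

The same classification holds under the recursive definition of \citet{bernheim1987}. Each counterexample upsets every profitable deviation through a single member's move, which that definition also allows. In the case of two senders in $Z$, the deviation found is a Nash equilibrium between them, which that definition regards as self-enforcing.

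\begin{thebibliography}{99}

\bibitem[Aumann(1959)]{aumann1959}
Aumann, R.~J. (1959). Acceptable points in general cooperative $n$-person games. In \emph{Contributions to the Theory of Games IV}, 287--324. Princeton University Press.

\bibitem[Battaglini(2002)]{battaglini2002}
Battaglini, M. (2002). Multiple referrals and multidimensional cheap talk. \emph{Econometrica}, 70, 1379--1401.

\bibitem[Bernheim et~al.(1987)]{bernheim1987}
Bernheim, B.~D., Peleg, B., and Whinston, M.~D. (1987). Coalition-proof Nash equilibria I. Concepts. \emph{Journal of Economic Theory}, 42, 1--12.

\bibitem[Emons and Fluet(2009)]{emons2009}
Emons, W., and Fluet, C. (2009). Accuracy versus falsification costs: The optimal amount of evidence under different procedures. \emph{Journal of Law, Economics, and Organization}, 25, 134--156.

\bibitem[Geanakoplos(2005)]{geanakoplos2005}
Geanakoplos, J. (2005). Three brief proofs of Arrow's impossibility theorem. \emph{Economic Theory}, 26, 211--215.

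\bibitem[Jackson(1992)]{jackson1992}
Jackson, M.~O. (1992). Implementation in undominated strategies: A look at bounded mechanisms. \emph{Review of Economic Studies}, 59, 757--775.

\bibitem[Kahn and Mookherjee(1992)]{kahn1992}
Kahn, C.~M., and Mookherjee, D. (1992). The good, the bad, and the ugly: Coalition proof equilibrium in infinite games. \emph{Games and Economic Behavior}, 4, 101--121.

\bibitem[Kartik(2009)]{kartik2009}
Kartik, N. (2009). Strategic communication with lying costs. \emph{Review of Economic Studies}, 76, 1359--1395.

\bibitem[Kartik et~al.(2007)]{kos2007}
Kartik, N., Ottaviani, M., and Squintani, F. (2007). Credulity, lies, and costly talk. \emph{Journal of Economic Theory}, 134, 93--116.

\bibitem[Radner(1980)]{radner1980}
Radner, R. (1980). Collusive behavior in noncooperative epsilon-equilibria of oligopolies with long but finite lives. \emph{Journal of Economic Theory}, 22, 136--154.

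\bibitem[Sanesi and Vaccari(2026)]{sanesi2026}
Sanesi, B., and Vaccari, F. (2026). A case for competition in information provision. arXiv:2608.24129.

\bibitem[Vaccari(2023)]{vaccari2023}
Vaccari, F. (2023). Competition in costly talk. \emph{Journal of Economic Theory}, 213, 105740.

\bibitem[Vaccari(2026)]{vaccari2026}
Vaccari, F. (2026). Efficient communication in organizations. \emph{Journal of Economic Behavior and Organization}, 242. First posted in November 2022 as arXiv:2211.13605.

\end{thebibliography}

\end{document}
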